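\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=16cm,textheight=22.5cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\lmin}{\lambda_{\min}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Statistical Inference in Preferential Attachment Networks with Unknown Fitness and Aging}
\author{Claude}
\date{Autonomous unpublished manuscript}

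\begin{document}
\maketitle

\begin{abstract}
A node in a growing network may attract edges because of its degree, its intrinsic fitness, or its age. We study the estimation of the preferential attachment (PA) function when every node has its own unknown fitness and the effect of age is an unknown function. We find exact linear identities, free of these nuisance parameters, for the order in which two nodes receive their edges. They lead to an estimator in closed form. We prove that it is $\sqrt n$-consistent and asymptotically normal for every non-affine PA function, and also for increasing affine functions if the fitnesses vary. Affine attachment among nodes of equal fitness is a true exception, which no test can distinguish from the absence of preferential attachment.
\end{abstract}

\section{Introduction and Notation}

We consider networks that grow by the arrival of new nodes, which send edges to the nodes already present. In the preferential attachment (PA) model a node of degree $k$ is chosen with probability proportional to $f(k)$. The \emph{PA function} $f$ measures how strongly the rich get richer, and the choice $f(k)=k$ gives the scale-free model of \citet{BA99}.

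The estimation of $f$ was studied for affine functions by \citet{GV17} and \citet{WWDR17}, and nonparametrically by \citet{GVCH17}. For general parametric families, \citet{GV22} proved the asymptotic normality of the maximum likelihood estimator and gave a test for affinity. All these results assume that two nodes of the same degree are equally attractive.

In applications this assumption is the main point of doubt. A paper may be cited often because it has been cited before, but also because it is good, or because it is recent. These explanations are modelled by a \emph{fitness} $\eta_v$ for every node \citep{BB01,CCDM02} and by an \emph{aging function} $a$ \citep{DM00,WSB13,GHW17}. At time $t$ a node $v$ of degree $d_v$ is then chosen with probability proportional to
\begin{equation}\label{eq:weight}
\eta_v\,a(v,t)\,f(d_v).
\end{equation}
Fit nodes tend to have high degrees, and hence an estimator that ignores fitness can find preferential attachment where there is none. The PAFit method of \citet{PSS16,PSS20} estimates $f$ and all fitnesses jointly by penalized likelihood. However, a typical node receives only a few edges, so that its fitness cannot be estimated consistently. In a recent simulation with $f$ a power of exponent $0.5$, \citet{LW26} obtain about $0.85$ when fitness is ignored, and about $0.56$ by a method of PAFit type. To our knowledge no estimator of $f$ has been proved consistent under unknown fitnesses, even without aging.

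In this paper we determine when preferential attachment can be separated from the other two effects. The function $f$ is nonparametric, the fitnesses are unknown constants that need not follow any distribution, and the aging function is unknown. Under the regularity conditions of Section~\ref{sec:model} the answer is as follows.
\begin{enumerate}[(1)]
\item If $f$ is not affine, then an explicit estimator of the ratios $f(k)/f(1)$ is $\sqrt n$-consistent and asymptotically normal, and its covariance can be estimated. Thus $n$ unknown fitnesses and an unknown aging function cost nothing in the rate.
\item The same is true if $f$ is affine and increasing, provided that the fitnesses vary. It is also true for constant $f$, if the fitnesses are sampled from a distribution that is neither degenerate nor gamma.
\item Affine attachment with equal fitnesses cannot be distinguished by any procedure from a constant $f$ with unequal fitnesses.
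\end{enumerate}
Statement (3) is a consequence of the known P\'olya urn representation of affine models \citep{BBCS14,Sen21}. The main contribution is the converse, given by (1) and (2). Among the models with sampled fitnesses, the classical scale-free ones are the only ones in which the presence of preferential attachment cannot be verified (Corollary~\ref{cor:dichotomy}).

The question is a network version of the problem of true and spurious contagion \citep{Fel43,BN52}. For samples of independent event histories, \citet{ACP03} developed nonparametric tests and estimated a parametric model. The idea of removing individual effects by linear relations between outcome probabilities is the functional differencing of \citet{Bon12}, applied to dynamic logit models by \citet{HW20}. We have not found our identities in this literature. They concern the order in which two nodes of almost equal age receive their edges. Besides the fitnesses they eliminate the time scale, and with it the aging function, the normalizing constant, and the censoring at the end of the observation period.

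Our estimator needs to know the order of the edges, as does the maximum likelihood estimator of \citet{GV22}. It attains the optimal rate, but we do not claim that it has minimal variance.

\subsection{Outline of the paper}
Section~\ref{sec:est} defines the estimator and Section~\ref{sec:pair} presents the identities on which it rests. Consistency and identifiability are treated in Section~\ref{sec:cons}, and asymptotic normality in Section~\ref{sec:norm}. Section~\ref{sec:affine} concerns testing and the affine exception. The proofs are in Section~\ref{sec:proofs}, except for the verification of the regularity conditions, which is in the appendix.

\subsection{Notation}
A \emph{word} is a finite string of zeros and ones. We write $\emptyset$ for the empty word, $|w|$ for the length of $w$, and $w\preceq\omega$ if $\omega$ begins with $w$. Juxtaposition denotes concatenation, and $0^k$ is a string of $k$ zeros. The Euclidean norm is $\|\cdot\|$, the supremum norm is $\|\cdot\|_\infty$, and $\lmin$ is the smallest eigenvalue. The constant $C$ may change from line to line. It may depend on $f$, $K$, $M$ and $\varepsilon$ below, but not on $n$ or on any running index.

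\subsection{Model}\label{sec:model}
Fix $M\ge1$ and a non-decreasing function $f:\{1,2,\ldots\}\to(0,\infty)$. The network starts with node $1$. Node $v\ge2$ sends $m_v$ edges, one in each step, for given numbers $m_v\in[1,M]$. Set $s_1=0$ and $s_v=m_2+\cdots+m_v$, so that node $v$ can receive edges at the steps $t>s_v$. We observe $T=s_{n+1}$ steps. Let $d_v(t)$ be one plus the number of edges received by $v$ in the first $t$ steps, and let $\calF_t$ be generated by these steps. Given $\calF_{t-1}$, the edge of step $t$ goes to a node $v$ with $s_v<t$ with probability
\[
\frac{\eta_v\,a(v,t)\,f(d_v(t-1))}{S_t},\qquad S_t=\sum_{v:\,s_v<t}\eta_v\,a(v,t)\,f(d_v(t-1)).
\]
We call $S_t$ the \emph{total preference}. The positive numbers $\eta_v$ and $a(v,t)$ are unknown and may change with $n$. Random fitnesses are handled by conditioning on them. The trees of \citet{GV22} are the case $m_v=\eta_v=a(v,t)=1$.

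Fix $\varepsilon\in(0,1)$ and set $n_0=\lceil\varepsilon n\rceil$ and $t_0=s_{n_0}$. Let $\calC$ be the set of integers $c$ with $n_0\le 2c-1$ and $2c\le n$. We call a sequence of models \emph{regular} if the following hold for some $M$ and all large $n$.
\begin{enumerate}[(R1)]
\item $1/M\le a(v,t)\le M$ and $|a(v+1,t)-a(v,t)|\le M/n$, for $v\ge n_0$ and all $t$.
\item $\sum_{v=n_0}^n e^{\eta_v/M}\le Mn$ and $\sum_{c\in\calC}\eta_{2c-1}\eta_{2c}\ge n/M$.
\item There are $\calF_{t_0}$-measurable $\bar S_t\in[n/M,Mn]$ such that $\max_{t_0<t\le T}|S_t/\bar S_t-1|\to0$ in probability.
\end{enumerate}
Condition (R1) says that consecutive nodes age almost alike. It requires no regularity in $t$. Condition (R3) is a law of large numbers, without a rate. It holds in the standard situations.

\begin{proposition}\label{prop:regular}
A sequence of models is regular in each of the following cases.
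\begin{enumerate}[(a)]
\item The increments of $f$ are bounded, all $\eta_v$ and $a(v,t)$ lie in $[1/M,M]$, and (R1) holds.
\item $m_v=a(v,t)=1$, $f(k)\le Ck^\beta$ for some $\beta<1$, and $(\eta_v)$ is almost any realization of an i.i.d.\ sequence with a finite exponential moment.
\end{enumerate}
\end{proposition}

In case (a) the fitnesses may be chosen by an adversary, anew for every $n$. Consequently, for a given non-affine $f$ our limit theorems hold uniformly over all fitnesses and aging functions as in (a).

\section{Construction of the Estimator}\label{sec:est}
The PA function matters only up to a constant factor. We fix $K\ge1$ and estimate $\theta=(\theta_1,\ldots,\theta_K)^\top$, where
\[
\theta_k=1-\frac{f(k)}{f(k+1)}.
\]
This vector determines $f(k)/f(1)$ for $k\le K+1$, and it vanishes if there is no preferential attachment.

For $c\in\calC$, \emph{pair} $c$ consists of the nodes $2c-1$ and $2c$. We write down a $0$ whenever the first receives an edge, and a $1$ whenever the second does. Let $X_c(t)$ be the word obtained after step $t$, truncated to at most $2K+1$ letters. It takes values in the set $\calW$ of words of length at most $2K+1$. For a word $w$, let $i=i(w)$ be one plus its number of zeros, and $j=j(w)$ one plus its number of ones. These are the degrees of the two nodes when they have produced $w$. Let $\calI$ be the set of words with $i,j\le K$.

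For $\omega\in\calW$ define a vector $y(\omega)\in\bbR^{\calI}$ and a matrix $z(\omega)\in\bbR^{\calI\times K}$ by
\begin{align*}
y(\omega)_w&=\ind{w01\preceq\omega}-\ind{w10\preceq\omega},\\
\bigl(z(\omega)u\bigr)_w&=u_j\ind{w011\preceq\omega}-u_i\ind{w100\preceq\omega},\qquad u\in\bbR^K,
\end{align*}
and set $\psi_\theta(\omega)=y(\omega)-z(\omega)\theta$. For a \emph{horizon} $h\in\{1,\ldots,T\}$ we follow pair $c$ up to step $t_c(h)=\min(s_{2c}+h,T)$, and write $X_c^h=X_c(t_c(h))$. Put
\[
Y_h=\frac1n\sum_{c\in\calC}y(X_c^h),\qquad Z_h=\frac1n\sum_{c\in\calC}z(X_c^h).
\]
The estimator is the least squares solution of the equations $Y_h=Z_h\theta$, that is,
\begin{equation}\label{eq:est}
\hat\theta=\hat A^{-1}\,\frac1T\sum_{h=1}^TZ_h^\top Y_h,\qquad \hat A=\frac1T\sum_{h=1}^TZ_h^\top Z_h.
\end{equation}
If $\hat A$ is singular, we set $\hat\theta=0$. No estimate of a fitness or of the aging function is involved.

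\section{The continuous-time model for a pair}\label{sec:pair}
Consider two independent pure birth processes that start at $1$ and have rates $\eta f(k)$ and $\eta'f(k)$ in state $k$. The word formed by their births is a Markov chain $(X(r):r\ge0)$ on $\calW$, started at $\emptyset$. Its generator is
\begin{equation}\label{eq:gen}
Qg(w)=\eta f(i)\bigl(g(w0)-g(w)\bigr)+\eta'f(j)\bigl(g(w1)-g(w)\bigr),\qquad |w|\le2K,
\end{equation}
and $Qg(w)=0$ if $|w|=2K+1$.

\begin{proposition}\label{prop:identity}
For every positive function $f$, all $\eta,\eta'>0$ and every $r\ge0$, we have $\bbE\,\psi_\theta(X(r))=0$. Equivalently, $Q^k\psi_\theta(\emptyset)=0$ for every $k\ge0$.
\end{proposition}

Written out, with $P(w)=\bbP(w\preceq X(r))$, the proposition says that
\begin{equation}\label{eq:identity}
P(w01)-P(w10)=\theta_j\,P(w011)-\theta_i\,P(w100).
\end{equation}
The coefficients do not depend on $\eta$, $\eta'$ or $r$. If $f$ is constant, then the orders $01$ and $10$ are equally likely, however different the two fitnesses are. In general the third edge measures the departure from this symmetry.

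A pair in the network behaves like this chain run on a clock that advances by $a(2c,t)/S_t$ in step $t$. The clock is random and depends on all pairs, and $\psi_\theta(X(r))$ is not a martingale, so that optional stopping does not apply. Nevertheless the identities carry over, with an error of the order of ordinary sampling noise.

\begin{proposition}\label{prop:moment}
For every regular sequence of models, $T^{-1}\sum_h\|Y_h-Z_h\theta\|^2=O_P(1/n)$.
\end{proposition}

\section{Consistency}\label{sec:cons}

\begin{theorem}\label{thm:cons}
Consider a regular sequence of models that satisfies one of the following conditions.
\begin{enumerate}[(i)]
\item $f$ is not affine on $\{1,\ldots,K\}$.
\item $f(K)>f(1)$ and $\liminf_n n^{-1}\sum_{c\in\calC}\eta_{2c-1}\eta_{2c}\,|\eta_{2c-1}-\eta_{2c}|>0$.
\item $K\ge3$, and $(\eta_v)$ is almost any realization of an i.i.d.\ sequence from a distribution $G$ on $(0,\infty)$ that is neither degenerate nor a gamma distribution.
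\end{enumerate}
Then $\lmin(\hat A)$ is bounded away from zero with probability tending to one, and $\hat\theta-\theta=O_P(n^{-1/2})$.
\end{theorem}

The rate cannot be improved, even if the fitnesses and the aging function are known. Indeed, multiplying $f(k)$ for all $k\ge2$ by $1+n^{-1/2}$ changes every attachment probability by a factor $1+O(n^{-1/2})$, and hence the law of the data by a bounded Kullback--Leibler divergence.

It is not necessary to know where $f$ departs from an affine function. In the next statement we show the dependence on $K$ by a subscript.

\begin{corollary}\label{cor:adapt}
Fix $k\ge1$ and let $\hat K$ maximize $\lmin(\hat A_K)/|\calI_K|$ over $K\ge k$. The estimator \eqref{eq:est} with $K=\hat K$ satisfies $\hat\theta_k-\theta_k=O_P(n^{-1/2})$, for every non-affine $f$ and every regular sequence of models.
\end{corollary}

\subsection{Identifiability from the estimating equations}
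The proof of Theorem~\ref{thm:cons} uses two sources of information. Suppose that two nodes have both reached degree $K$, and that one of them received all its edges before the other received any. If $f(K)>f(1)$, then the early node has been waiting in vain at a high rate, which indicates that it is the less fit of the two. This comparison identifies $\theta$ as soon as the fitnesses differ. If the fitnesses are equal, then a comparison of short and long horizons identifies $\theta$, unless all increments of $f$ are the same.

For i.i.d.\ fitnesses the theorem applies for large $K$, with two exceptions: $f$ is affine and $G$ is degenerate, or $f$ is constant and $G$ is gamma. These are the two sides of the classical confounding between the P\'olya process and the gamma mixture of Poisson processes \citep{Fel43}. In both cases the limiting equations are singular, as we note after the proof.

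\section{Asymptotic Normality}\label{sec:norm}
The pairs are dependent, but the covariance of $\hat\theta$ can be estimated as if they were not. Define
\[
\hat\phi_c=\frac1T\sum_{h=1}^TZ_h^\top\psi_{\hat\theta}(X_c^h),\qquad
\hat V=\frac1n\sum_{c\in\calC}\hat\phi_c\hat\phi_c^\top,\qquad
\hat\Sigma=\hat A^{-1}\hat V\hat A^{-1}.
\]

\begin{theorem}\label{thm:clt}
Under the conditions of Theorem~\ref{thm:cons}, the eigenvalues of $\hat\Sigma$ are bounded away from zero and infinity with probability tending to one, and
\[
\sqrt n\,\hat\Sigma^{-1/2}(\hat\theta-\theta)\rightsquigarrow N(0,I_K).
\]
\end{theorem}

The theorem gives confidence sets for $f$, and also for the parameters of a parametric family. We state this for the main example of \citet{GV22}.

\begin{corollary}\label{cor:param}
Let $f(k)=(k+\alpha)^\beta$ with $\alpha>-1$ and $0<\beta<1$, and take $K=3$. Let $(\hat\alpha,\hat\beta)$ be the parameter for which $(\theta_1,\theta_2)=(\hat\theta_1,\hat\theta_2)$. For every regular sequence of models, $(\hat\alpha,\hat\beta)$ exists with probability tending to one, is $\sqrt n$-consistent, and is asymptotically standard normal after centering and studentization by the delta method. This remains true for $\beta=1$ under condition (ii).
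\end{corollary}

\section{Testing and the Affine Exception}\label{sec:affine}
To test the null hypothesis that $f$ is constant we use
\[
R_n=\frac1T\sum_{h=1}^T\|Y_h\|^2,
\]
and reject if $R_n>n^{-1/2}$. By Proposition~\ref{prop:moment}, the probability of rejection tends to zero along every regular sequence with constant $f$. By Theorem~\ref{thm:cons}, it tends to one under (i) or (ii). The next theorem shows that the omitted alternatives are out of reach for every test, even if it uses the whole history. We write $\bbE_{f,\eta}$ for expectation in the model with $a\equiv1$, and $\mathbf 1$ for a constant PA function or fitness vector.

\begin{theorem}\label{thm:neg}
\begin{enumerate}[(a)]
\item Let $f(k)=k+\alpha$ with $\alpha>-1$. There are sets $\calE_n\subset(0,\infty)^n$ such that every sequence of models with constant PA function, $a\equiv1$ and fitness vectors in $\calE_n$ is regular, and such that all tests $\varphi_n$ satisfy
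\begin{equation}\label{eq:neg}
\bbE_{f,\mathbf 1}\,\varphi_n\le\sup_{\eta\in\calE_n}\bbE_{\mathbf 1,\eta}\,\varphi_n+o(1).
\end{equation}
\item If $f(k)=1+\kappa_n(k-1)$ with $0<\kappa_n=o(1/\log n)$, then \eqref{eq:neg} holds with $\calE_n=[1/2,2]^n$.
\end{enumerate}
\end{theorem}

By (a), no estimator is consistent for all affine and constant PA functions along all regular sequences. In particular, estimators that are consistent under equal fitnesses report linear preferential attachment in some networks that have none. By (b), bounding the fitnesses does not restore a uniform $\sqrt n$ rate near the constant function. Combining the positive and negative results gives a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $f$ be non-constant with bounded increments, let $a\equiv1$, and let the fitnesses be i.i.d.\ from a distribution $G$ with compact support in $(0,\infty)$. The following are equivalent.
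\begin{enumerate}[(a)]
\item There are tests whose power at $(f,G)$ tends to one, and whose probability of rejection tends to zero along every regular sequence with constant PA function.
\item $f$ is not affine, or $G$ is not degenerate.
\end{enumerate}
\end{corollary}

\section{Proofs of main results}\label{sec:proofs}
For a word $w$ and fitnesses $\eta,\eta'$ we abbreviate
\[
p=\eta f(i),\qquad p^+=\eta f(i+1),\qquad q=\eta'f(j),\qquad q^+=\eta'f(j+1).
\]

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
Let $P_\lambda(w)$ be the probability that the chain reaches $w$ before an independent exponential time of rate $\lambda>0$. For $w\in\calI$, competing exponentials give
\[
P_\lambda(w01)=P_\lambda(w)\,\frac{p}{\lambda+p+q}\,\frac{q}{\lambda+p^++q},\qquad
P_\lambda(w011)=P_\lambda(w01)\,\frac{q^+}{\lambda+p^++q^+}.
\]
Since $\theta_jq^+=q^+-q$,
\[
P_\lambda(w01)-\theta_jP_\lambda(w011)=P_\lambda(w01)\,\frac{\lambda+p^++q}{\lambda+p^++q^+}
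=\frac{P_\lambda(w)\,pq}{(\lambda+p+q)(\lambda+p^++q^+)}.
\]
The right side is symmetric in the two nodes, and hence also equals $P_\lambda(w10)-\theta_iP_\lambda(w100)$. Thus the Laplace transform of $r\mapsto\bbE\,\psi_\theta(X(r))=e^{rQ}\psi_\theta(\emptyset)$ vanishes. This function is then zero, and so are its derivatives at $r=0$.
\end{proof}

\subsection{Comparison with reference chains}
By (R3) there are numbers $\delta_n\to0$, with $\delta_n\ge n^{-1/2}$, such that the event
\[
\Omega_n=\Bigl\{\max_{t_0<t\le T}|S_t/\bar S_t-1|\le\delta_n\Bigr\}
\]
has probability tending to one. Hence there are sets of histories up to step $t_0$, of probability tending to one, on which $\bbP(\Omega_n\mid\calF_{t_0})\to1$ uniformly. It suffices to prove our assertions along an arbitrary sequence of such histories. We therefore treat the history up to $t_0$, and with it $\bar S_t$, as deterministic. Throughout, $n$ is large and sums over $t$ run over $t_0<t\le T$.

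Let $J_t$ be the indicator that $|S_s/\bar S_s-1|\le\delta_n$ for all $t_0<s\le t$. Like $S_t$, it is $\calF_{t-1}$-measurable. For a random variable $Y$ set $\|Y\|_n=(\bbE\,Y^21_{\Omega_n})^{1/2}$. Let $Q_c$ be the generator \eqref{eq:gen} with $(\eta,\eta')=(\eta_{2c-1},\eta_{2c})$, and let $\zeta_c=1+\eta_{2c-1}+\eta_{2c}$. Then $\|Q_cg\|_\infty\le C\zeta_c\|g\|_\infty$. By (R2) we have $\sum_ce^{\zeta_c/(2M)}\le Cn$, so that
\begin{equation}\label{eq:moments}
\max_c\zeta_c\le C\log n,\qquad \sum_c\zeta_c^k\,e^{\zeta_c/(4M)}\le C^{k+1}k!\,n,\quad k\ge0.
\end{equation}
Define the increments of the true and the reference clock by
\[
\rho_c(t)=\frac{a(2c,t)\ind{t>s_{2c}}}{S_t},\qquad \bar\rho_c(t)=\frac{a(2c,t)\ind{t>s_{2c}}}{\bar S_t}.
\]
If $J_t=1$, then both are at most $C/n$ and they differ by at most $C\delta_n/n$. Furthermore, by (R1), for every $\calF_{t-1}$-measurable function $g$ on $\calW$,
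\begin{equation}\label{eq:step}
\Bigl|\bbE\bigl[g(X_c(t))\mid\calF_{t-1}\bigr]-(I+\rho_c(t)Q_c)g\bigl(X_c(t-1)\bigr)\Bigr|\le\zeta_c\,e_c(t)\,\|g\|_\infty,
\end{equation}
where $e_c(t)=Cn^{-2}+Cn^{-1}\ind{s_{2c-1}<t\le s_{2c}}$. Note that $\sum_te_c(t)\le C/n$.

The \emph{reference chain} for pair $c$ starts at $\emptyset$ at time $t_0$ and has transition matrices $I+\bar\rho_c(t)Q_c$. These are stochastic, by \eqref{eq:moments}. We write $\bar\bbE$ for expectation when $X_c$ is given this law. Proposition~\ref{prop:identity} implies that
\begin{equation}\label{eq:refzero}
\bar\bbE\,Q_c^k\psi_\theta(X_c(t))=0,\qquad k\ge0,\quad t_0\le t\le T.
\end{equation}

For an array $g=(g_{c,t})$ of $\calF_{t-1}$-measurable functions on $\calW$, define the sum of martingale differences
\[
\calM(g)=\sum_tJ_t\sum_c\Bigl(g_{c,t}(X_c(t))-\bbE\bigl[g_{c,t}(X_c(t))\mid\calF_{t-1}\bigr]\Bigr).
\]
At most one word changes in a step, and if $J_t=1$ then word $c$ changes with conditional probability at most $C\zeta_c/n$. Hence, for constants $b_c$,
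\begin{equation}\label{eq:var}
J_t\|g_{c,t}\|_\infty\le b_c\ \text{ for all }c,t\qquad\Longrightarrow\qquad\bbE\,\calM(g)^2\le C\sum_c\zeta_cb_c^2.
\end{equation}

\begin{lemma}\label{lem:lln}
If $\Phi_c$ is a function of the path $(X_c(t):t_0\le t\le T)$ with $|\Phi_c|\le\zeta_c$, then $\bigl\|\sum_c(\Phi_c-\bar\bbE\Phi_c)\bigr\|_n\le Cn\delta_n$.
\end{lemma}

\begin{proof}
Let $g_{c,t}(w)$ be the expectation of $\Phi_c$ if the path is the observed one up to time $t-1$, is at $w$ at time $t$, and continues as the reference chain. Set it to zero if $w$ is neither $X_c(t-1)$ nor an extension of it by one letter. Then
\[
g_{c,t-1}(X_c(t-1))=(I+\bar\rho_c(t)Q_c)g_{c,t}\bigl(X_c(t-1)\bigr),
\]
where the left side is $\bar\bbE\Phi_c$ for $t=t_0+1$. Telescoping and \eqref{eq:step} show that on $\Omega_n$ the sum in the lemma differs from $\calM(g)$ by at most $C\sum_c\sum_t\zeta_c^2(\delta_n/n+e_c(t))\le Cn\delta_n$. By \eqref{eq:var} and \eqref{eq:moments}, $\|\calM(g)\|_n\le C\sqrt n\le Cn\delta_n$.
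\end{proof}

The error $n\delta_n$ is too large for a central limit theorem. The next lemma gains a factor $\sqrt n$ for the function $\psi_\theta$, because all powers of the generator annihilate it at $\emptyset$. Define
\[
\bar g^h_{c,t}=\prod_{t<s\le t_c(h)}\bigl(I+\bar\rho_c(s)Q_c\bigr)\psi_\theta,\qquad t_0\le t\le t_c(h),
\]
and $\bar g^h_{c,t}=0$ for $t>t_c(h)$. These functions are deterministic and uniformly bounded.

\begin{lemma}\label{lem:lin}
For every horizon $h$ and in every coordinate,
\[
\Bigl\|\sum_c\psi_\theta(X_c^h)-\calM(\bar g^h)\Bigr\|_n\le C\delta_n\sqrt n.
\]
\end{lemma}

\begin{proof}
Fix a coordinate and drop $h$ from the notation. Let
\[
D_c(t)=\sum_{t_0<s\le t}\bigl(\rho_c(s)-\bar\rho_c(s)\bigr),\qquad D_c=D_c(t_c).
\]
If $J_t=1$, then $|D_c(t)|\le C\delta_n$. The sums $D_c$ and $D_{c+1}$ run over sets of steps that differ in at most $4M$ elements, and on the common steps their terms differ by at most $C\delta_n/n^2$, by (R1). Thus, on $\Omega_n$,
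\begin{equation}\label{eq:D}
|D_c|\le C\delta_n,\qquad |D_{c+1}-D_c|\le C\delta_n/n.
\end{equation}
For $k\ge0$ define the $\calF_{t-1}$-measurable functions and the variables
\[
g^{(k)}_{c,t}=Q_c^k\,e^{-D_c(t)Q_c}\,\bar g_{c,t},\qquad W_{c,k}=g^{(k)}_{c,t_c}\bigl(X_c(t_c)\bigr).
\]
Since $\delta_n\to0$, we have $J_t\|g^{(k)}_{c,t}\|_\infty\le b_{c,k}:=C(C\zeta_c)^ke^{\zeta_c/(8M)}$. Expanding the first factor in $\psi_\theta=e^{D_cQ_c}e^{-D_cQ_c}\psi_\theta$ gives
\begin{equation}\label{eq:series}
\psi_\theta(X_c(t_c))=\sum_{k\ge0}\frac{D_c^k}{k!}\,W_{c,k}.
\end{equation}

We first bound the partial sums of $W_{c,k}$ over $c$. Proposition~\ref{prop:identity} gives $g^{(k)}_{c,t_0}(\emptyset)=0$. All matrices involved are functions of $Q_c$ and commute, so that for $t_0<t\le t_c$,
\[
g^{(k)}_{c,t-1}=e^{(\rho_c(t)-\bar\rho_c(t))Q_c}\bigl(I+\bar\rho_c(t)Q_c\bigr)g^{(k)}_{c,t}.
\]
If $J_t=1$, this differs from $(I+\rho_c(t)Q_c)g^{(k)}_{c,t}$ by at most $C\zeta_c^2b_{c,k}/n^2$. Let $\calC'\subset\calC$, and let $g^{(k)}1_{\calC'}$ be the array set to zero outside $\calC'$. Telescoping, \eqref{eq:step} and \eqref{eq:moments} give, on $\Omega_n$,
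\begin{equation}\label{eq:W}
\Bigl|\sum_{c\in\calC'}W_{c,k}-\calM\bigl(g^{(k)}1_{\calC'}\bigr)\Bigr|\le\frac Cn\sum_c\zeta_c^2b_{c,k}\le C^{k+1}k!.
\end{equation}
By \eqref{eq:var} and \eqref{eq:moments} the martingale has second moment at most $C^{k+1}(2k+1)!\,n$. Consequently,
\[
\Bigl\|\sum_{c\in\calC'}W_{c,k}\Bigr\|_n\le C^{k+1}k!\sqrt n.
\]

The factors $D_c^k$ in \eqref{eq:series} depend on the whole evolution, but they vary slowly with $c$. By \eqref{eq:D}, on $\Omega_n$ we have $|D_c^k|\le(C\delta_n)^k$ and $|D_{c+1}^k-D_c^k|\le k(C\delta_n)^k/n$. Summation by parts over $c$ and Minkowski's inequality now give
\[
\sum_{k\ge1}\frac1{k!}\Bigl\|\sum_cD_c^kW_{c,k}\Bigr\|_n\le\sum_{k\ge1}(k+1)(C\delta_n)^k\,C^{k+1}\sqrt n\le C\delta_n\sqrt n.
\]
By \eqref{eq:W}, the term with $k=0$ is $\calM(g^{(0)})+O(1)$ on $\Omega_n$. Finally,
\[
J_t\|g^{(0)}_{c,t}-\bar g_{c,t}\|_\infty\le C\delta_n\zeta_ce^{\zeta_c/(8M)},
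\]
so that $\|\calM(g^{(0)})-\calM(\bar g)\|_n\le C\delta_n\sqrt n$ by \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
We have $Y_h-Z_h\theta=n^{-1}\sum_c\psi_\theta(X_c^h)$. By Lemma~\ref{lem:lin} and \eqref{eq:var}, every coordinate has $\|\cdot\|_n$-norm at most $C/\sqrt n$, uniformly in $h$. Apply Markov's inequality.
\end{proof}

\subsection{Consistency and asymptotic normality}
Set $\bar Z_h=n^{-1}\sum_c\bar\bbE\,z(X_c^h)$ and $\bar A=T^{-1}\sum_h\bar Z_h^\top\bar Z_h$. By Lemma~\ref{lem:lln}, with $\|\cdot\|$ any matrix norm,
\begin{equation}\label{eq:Zconv}
\frac1T\sum_h\|Z_h-\bar Z_h\|^2=o_P(1),\qquad \hat A-\bar A=o_P(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Least squares is an orthogonal projection, and hence
\begin{equation}\label{eq:ls}
\lmin(\hat A)\,\|\hat\theta-\theta\|^2\le\frac1T\sum_h\|Y_h-Z_h\theta\|^2.
\end{equation}
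In view of Proposition~\ref{prop:moment} and \eqref{eq:Zconv}, it suffices to show that $\liminf\lmin(\bar A)>0$. Suppose that $\lmin(\bar A)\to0$ along a subsequence.

\emph{Step 1: the limiting equations.} Let $\Lambda_c(h)=\sum_{t\le t_c(h)}\bar\rho_c(t)$. The stochastic matrices $I+\bar\rho_c(t)Q_c$ and $e^{\bar\rho_c(t)Q_c}$ differ by $O(\zeta_c^2/n^2)$. Hence the reference law of $X_c^h$ differs by $O(\zeta_c^2/n)$ from the law of the continuous-time chain at time $\Lambda_c(h)$.

The number $\Lambda_c(h)$ changes by at most $C/n$ if $c$ or $h$ changes by one. By the Arzel\`a--Ascoli theorem, along a further subsequence it is uniformly approximated by $\Lambda(2c/n,h/T)$, for a continuous function $\Lambda$ on $[\varepsilon,1]\times[0,1]$. By (R1) and the bounds on $\bar S_t$,
\begin{equation}\label{eq:Lambda}
\min(\tau,1-x)/C\le\Lambda(x,\tau)\le C\tau.
\end{equation}
By \eqref{eq:moments} we may also assume that the measures that put mass $1/n$ at each point $(2c/n,\eta_{2c-1},\eta_{2c})$ converge, with all moments, to a measure $H$ on triples $(x,\eta,\eta')$. Its first marginal is half the Lebesgue measure on $[\varepsilon,1]$, and $H(\eta\eta'>0)>0$ by (R2).

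It follows that $\bar A\to\int_0^1Z(\tau)^\top Z(\tau)\,d\tau$, where $Z(\tau)=\int\bbE\,z\bigl(X(\Lambda(x,\tau))\bigr)\,dH$ is continuous in $\tau$. The limit is singular, so there is a vector $u\ne0$ with $Z(\tau)u=0$ for all $\tau$. Let $\pi_w(r)=\bbP(X(r)=w)$. Integrating over the times of the three births that follow $w$, we can write these equations as
\begin{equation}\label{eq:limit}
\int\!\!\int pq\,\pi_w(r)\Bigl[u_i\,p^+e^{-(p+q^+)r_1}-u_j\,q^+e^{-(p^++q)r_1}\Bigr]e^{-(p^++q^+)r_2}\,dr\,dr_1\,dr_2\,dH=0.
\end{equation}
Here $w\in\calI$ and $\tau\in[0,1]$ are arbitrary, and the inner integral is over $r,r_1,r_2\ge0$ with $r+r_1+r_2\le\Lambda(x,\tau)$. Only points with $\eta\eta'>0$ contribute. For $\tau>0$ the coefficients of $u_i$ and $u_j$ are nonzero, so if one coordinate of $u$ were zero, all would be. Thus every coordinate of $u$ is nonzero.

\emph{Step 2: if $f(K)>f(1)$, then $\eta=\eta'$ for $H$-almost every point with $\eta\eta'>0$.} Take $w=0^{K-1}1^{K-1}$ and $w^*=1^{K-1}0^{K-1}$, for which $i=j=K$. Subtract \eqref{eq:limit} for $w$ from \eqref{eq:limit} for $w^*$, with $\tau=1$, and divide by $u_K$. The resulting integrand is a positive factor times
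\begin{equation}\label{eq:product}
\bigl(\pi_{w^*}(r)-\pi_w(r)\bigr)\Bigl[p^+e^{-(p+q^+)r_1}-q^+e^{-(p^++q)r_1}\Bigr].
\end{equation}
Let $\eta>\eta'>0$. Then $p^+>q^+$ and $(p^++q)-(p+q^+)=(\eta-\eta')(f(K+1)-f(K))\ge0$, so the second factor is positive.

For the first factor, fix $2K-2$ distinct birth times in $(0,r)$. Let $F_1$ be the integral over $[0,r]$ of $f(d(\cdot))$, where the degree $d$ starts at $1$ and jumps at the first $K-1$ of these times. Define $F_2$ in the same way with the last $K-1$ times. Then $F_1>F_2$, because $f$ is non-decreasing and $f(K)>f(1)$. Up to a common positive factor, the two words have densities $e^{-\eta F_1-\eta'F_2}$ and $e^{-\eta F_2-\eta'F_1}$ at these birth times. The second is larger, whence $\pi_{w^*}(r)>\pi_w(r)$.

If $\eta'>\eta>0$, then both factors in \eqref{eq:product} change sign. So \eqref{eq:product} is positive whenever $\eta\ne\eta'$, and it is zero otherwise. As the integral vanishes, the claim follows. Under (ii) this is a contradiction.

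\emph{Step 3: condition (i).} Here $f(K)>f(1)$, so we may put $\eta=\eta'$ in \eqref{eq:limit}. With $\tilde u_k=u_kf(k+1)$, the bracket is $\eta(\tilde u_i-\tilde u_j)+O(\eta^2\tau)$. Since $\pi_w(r)\le(C\eta r)^{|w|}$, the remainder contributes $O(\tau^{|w|+4})$ to the integral. The coefficient of $\tilde u_i-\tilde u_j$ is at least a positive multiple of $\tau^{|w|+3}$ for small $\tau$. To see this, use \eqref{eq:Lambda} and restrict to a set of positive $H$-measure on which $\eta$, $1/\eta$ and $1/(1-x)$ are bounded. Letting $\tau\downarrow0$ shows that all $\tilde u_k$ are equal.

As $f$ is not affine, there are $i,j\le K$ with $f(i+1)-f(i)>f(j+1)-f(j)$. For these $p^++q>p+q^+$, so that the bracket in \eqref{eq:limit} has the strict sign of $\tilde u_i$. This is a contradiction.

\emph{Step 4: condition (iii).} If $f(K)>f(1)$, then (ii) holds by the strong law of large numbers. Otherwise we can scale so that $f(1)=f(2)=f(3)=1$. By the strong law, $H$ is the product of its first marginal and $G\otimes G$. Let $L_k(r)=\int\eta^ke^{-\eta r}\,dG(\eta)$. For the one-letter word $w=1$ we have $\pi_w(r)=\eta're^{-(\eta+\eta')r}$, and \eqref{eq:limit} becomes
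\[
\int_\varepsilon^1\Theta\bigl(\Lambda(x,\tau)\bigr)\,dx=0,\qquad \Theta(s)=\int_0^sr^3\bigl(u_1L_2^2-u_2L_1L_3\bigr)(r)\,dr.
\]
By (R2), $G$ has an exponential moment, so $\Theta$ is analytic on a neighborhood of $[0,\infty)$. Unless it is identically zero, it has a strict sign on some interval $(0,s_0)$, which is impossible by \eqref{eq:Lambda}. Hence $L_1L_3=\kappa L_2^2$ for a constant $\kappa$, and $\kappa>1$ by the Cauchy--Schwarz inequality, as $G$ is not degenerate.

Since $L_2=-L_1'$ and $L_3=L_1''$, it follows that $(L_1^{1-\kappa})''=0$. Therefore $L_1(r)=L_1(0)(1+br)^{-1/(\kappa-1)}$ for some $b>0$. Thus $\eta\,dG(\eta)$ is proportional to a gamma distribution, and the probability measure $G$ is itself a gamma distribution. This is a contradiction.
\end{proof}

In the two exceptional cases \eqref{eq:limit} does have a nonzero solution. If $f$ is affine and $\eta=\eta'$, take $u_k=1/f(k+1)$. If $f$ is constant and $G$ is gamma with shape $\gamma$, then the equations reduce to $u_iL_{i+1}L_j=u_jL_iL_{j+1}$, which are solved by $u_k=1/(k+\gamma)$.

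\begin{proof}[Proof of Corollary~\ref{cor:adapt}]
The trace of $\hat A_K$ is at most $2|\calI_K|$, so the criterion is at most $2/K$. Condition (i) holds for some $K\ge k$. Hence there is $b>0$ such that the maximum of the criterion exceeds $b$ with probability tending to one. On this event $\hat K\le2/b$ and $\lmin(\hat A_{\hat K})\ge b$. Apply \eqref{eq:ls} and Proposition~\ref{prop:moment} to the finitely many possible values of $\hat K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Define
\[
\phi_c=\frac1T\sum_h\bar Z_h^\top\psi_\theta(X_c^h),\qquad \bar V=\frac1n\sum_c\bar\bbE\,\phi_c\phi_c^\top.
\]
The $\phi_c$ are uniformly bounded. By passing to subsequences we may assume that $\bar A\to A$ and $\bar V\to V$, where $A$ is nonsingular by the preceding proof. By \eqref{eq:Zconv}, Proposition~\ref{prop:moment} and the Cauchy--Schwarz inequality,
\[
\sqrt n\,\hat A(\hat\theta-\theta)=\frac{\sqrt n}T\sum_hZ_h^\top(Y_h-Z_h\theta)=\frac1{\sqrt n}\sum_c\phi_c+o_P(1),
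\]
where the first equality holds with probability tending to one. Furthermore, $\max_c\|\hat\phi_c-\phi_c\|=o_P(1)$, so that $\hat V\to V$ in probability by Lemma~\ref{lem:lln}. It remains to show that $n^{-1/2}\sum_c\phi_c\rightsquigarrow N(0,V)$ and that $V$ is nonsingular.

Fix a unit vector $u$ and let $g_{c,t}=T^{-1}\sum_hu^\top\bar Z_h^\top\bar g^h_{c,t}$. By Lemma~\ref{lem:lin}, $\sum_cu^\top\phi_c=\calM(g)+o_P(\sqrt n)$. Put
\[
\Delta_c(t)=g_{c,t}(X_c(t))-g_{c,t}(X_c(t-1)),\qquad \Delta(t)=\sum_c\Delta_c(t),\qquad \mu_t=\bbE[\Delta(t)\mid\calF_{t-1}].
\]
The martingale differences of $\calM(g)$ are $J_t(\Delta(t)-\mu_t)$. At most one $\Delta_c(t)$ is nonzero in each step, so these differences are uniformly bounded, and $\Delta(t)^2=\sum_c\Delta_c(t)^2$. By \eqref{eq:step}, on $\Omega_n$,
\[
\mu_t=\sum_c\bar\rho_c(t)\,Q_cg_{c,t}\bigl(X_c(t-1)\bigr)+O\Bigl(\delta_n+\sum_c\zeta_ce_c(t)\Bigr).
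\]
The terms of the first sum are $O(\zeta_c/n)$ and have reference mean zero, by \eqref{eq:refzero}. Lemma~\ref{lem:lln} therefore gives $\sum_t\|\mu_t\|_n\le Cn\delta_n$. Since a word changes at most $2K+1$ times, $\sum_t\Delta_c(t)^2$ is a bounded function of the path. A second application of Lemma~\ref{lem:lln} yields
\[
\frac1n\sum_tJ_t\bigl(\Delta(t)-\mu_t\bigr)^2=\frac1n\sum_c\bar\bbE\sum_t\Delta_c(t)^2+o_P(1).
\]
Under the reference law, $u^\top\phi_c$ is the sum over $t$ of the variables $\Delta_c(t)$ minus their conditional means, and these means are $O(\zeta_c/n)$. Hence $\bar\bbE(u^\top\phi_c)^2=\bar\bbE\sum_t\Delta_c(t)^2+O(\zeta_c^2/n)$, and the last display tends to $u^\top Vu$ in probability.

A martingale array with uniformly vanishing increments, whose sum of squared increments tends in probability to a constant $\sigma^2$, converges in distribution to $N(0,\sigma^2)$ \citep[Theorem~3.2 and the remarks after it]{HH80}. Together with the Cram\'er--Wold device this proves the convergence to $N(0,V)$.

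To see that $V$ is nonsingular, let the parameter $\theta'$ of the reference chain vary near $\theta$. We keep fixed $\bar\rho_c$, the weights $\bar Z_h$, and the values $f(1)$ and $f(k)$ for $k>K+1$. Proposition~\ref{prop:identity} gives $\bar\bbE_{\theta'}\sum_h\bar Z_h^\top\psi_{\theta'}(X_c^h)=0$ for all $\theta'$. Differentiating at $\theta$ and summing over $c$, we find
\[
\frac1n\sum_c\bar\bbE\,\phi_c\dot\ell_c^\top=\bar A,
\]
where $\dot\ell_c$ is the score of the reference chain. Every step contributes $O(\zeta_c/n)$ to the Fisher information, so that $\bar\bbE\|\dot\ell_c\|^2\le C\zeta_c$. The Cauchy--Schwarz inequality gives $(u^\top\bar Au)^2\le C\,u^\top\bar Vu$ for every unit vector $u$. Thus $V$ is nonsingular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:param}]
For $\beta<1$ condition (i) holds. We have $-\log(1-\theta_k)=\beta g(k+\alpha)$, where
\[
g(x)=\log(1+1/x)=\int_0^\infty e^{-xr}\,\frac{1-e^{-r}}r\,dr.
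\]
This representation shows that $(\log g)''>0$, so that $\alpha\mapsto g(2+\alpha)/g(1+\alpha)$ has a positive derivative. Hence $(\alpha,\beta)\mapsto(\theta_1,\theta_2)$ is a diffeomorphism of $(-1,\infty)\times(0,\infty)$ onto an open set. The corollary follows from Theorem~\ref{thm:clt} and the delta method.
\end{proof}

\subsection{The affine exception}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Up to scale $f(k)=k-1+\gamma$, with $\gamma=1+\alpha$ in (a) and $\gamma=1/\kappa_n$ in (b). We recall the representation of \citet{BBCS14} and \citet{Sen21}. To choose a node, inspect the available nodes from the youngest to the oldest, and stop at $v$ with probability $f(d_v)/\sum_{w\le v}f(d_w)$. The successive decisions at $v\ge2$ are draws from a P\'olya urn with initial weights $\gamma$ and $s_v+\gamma(v-1)$, and the urns of different nodes are independent. By de Finetti's theorem we may instead stop at $v$ with probability $B_v$, where $B_1=1$ and the variables $B_v\sim\mathrm{Beta}(\gamma,s_v+\gamma(v-1))$ are independent. Given these variables, the network follows the model with constant PA function, $a\equiv1$ and
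\[
\eta_v=nB_v\prod_{w=v+1}^n(1-B_w),\qquad\text{for which}\qquad\sum_{w\le v}\eta_w=n\prod_{w=v+1}^n(1-B_w).
\]
It therefore suffices to show that $\bbP(\eta\in\calE_n)\to1$.

(a) In this part constants may depend on $\gamma$. For $n_0\le v\le n$ we have $\bbE(nB_v)\ge1/C$ and $\bbE(nB_v)^k\le C^k\gamma(\gamma+1)\cdots(\gamma+k-1)$. Hence $\bbE e^{2nB_v/M}\le C$ for large $M$. By Chebyshev's inequality, with probability tending to one,
\[
\sum_{v=n_0}^ne^{nB_v/M}\le Cn,\qquad \sum_{c\in\calC}n^2B_{2c-1}B_{2c}\ge n/C.
\]
The first bound implies that $\max_{v\ge n_0}B_v\le1/2$ and $\sum_{v\ge n_0}B_v\le C$. The products $\prod_{w>v}(1-B_w)$ for $v\ge n_0$ then lie in $[e^{-2C},1]$. After enlarging $M$, we see that (R2) holds and that $S_t\in[n/M,Mn]$ for $t>t_0$. Let $\calE_n$ be the set of fitness vectors with these two properties. For constant $f$ the total preference is deterministic, so (R3) holds on $\calE_n$.

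(b) Now $\gamma/\log n\to\infty$. Uniformly in $2\le v\le n$,
\[
\bbE B_v=\frac{1+O(1/\gamma)}v,\qquad \bbE(1-B_v)=\frac{v-1}v\Bigl(1+O\Bigl(\frac1{\gamma v}\Bigr)\Bigr),\qquad \operatorname{var}B_v\le\frac1{\gamma v^2}.
\]
Thus $\prod_{w=v+1}^n\bbE(1-B_w)=(v/n)(1+o(1))$, uniformly in $v$. The martingale $\prod_{w=2}^v(1-B_w)/\bbE(1-B_w)$ has mean one and variance $O(1/\gamma)$, so it tends to one uniformly in $v$, in probability, by Doob's inequality. Finally, $B_v=\Gamma_v/(\Gamma_v+\Gamma_v')$ for gamma variables with shapes at least $\gamma$. Chernoff's bound and a union bound give $\max_{v\le n}|B_v/\bbE B_v-1|\to0$ in probability. Together these show that $\max_{v\le n}|\eta_v-1|\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The alternative is regular by Proposition~\ref{prop:regular}(a). Under (b) we can choose $K$ such that (i) or, almost surely, (ii) of Theorem~\ref{thm:cons} holds. Then $\theta\ne0$, and
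\[
R_n^{1/2}\ge(\theta^\top\hat A\theta)^{1/2}-O_P(n^{-1/2})
\]
is bounded away from zero in probability. Under the null hypothesis $R_n=O_P(1/n)$. This proves (a).

If (b) fails, then the alternative is the model of Theorem~\ref{thm:neg}(a). For tests whose probability of rejection tends to zero along every regular null sequence, the supremum in \eqref{eq:neg} tends to zero, and hence so does the power.
\end{proof}

\appendix
\section{Stability of the Total Preference}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
In both cases (R1) and (R2) hold after enlarging $M$, in case (b) by the strong law of large numbers. We verify (R3).

(a) For $t>t_0$ we have $n/C\le S_t\le Cn$, since at least $n_0$ nodes are available, the increments of $f$ are bounded, and the sum of the degrees is $O(n)$. Take $\bar S_t=\bbE[S_t\mid\calF_{t_0}]$.

Consider two copies of the network whose degree vectors are at $\ell_1$-distance $D$, at a step after $t_0$. Their attachment distributions are at total variation distance at most $CD/n$. Under a maximal coupling the expected distance thus grows by at most a factor $1+C/n$ in a step, and by a bounded factor over all remaining steps. Since $S_t$ is a Lipschitz function of the degree vector, changing the outcome of one step changes its conditional expectation by at most $C$. Azuma's inequality for the martingale $s\mapsto\bbE[S_t\mid\calF_s]$, with a union bound over $t$, gives $\max_t|S_t-\bar S_t|=O_P(\sqrt{n\log n})$.

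(b) We use the branching process embedding of \citet{RTV07}. Every individual draws a fitness $\eta$, and its number of children $\xi(r)$ at age $r$ increases at rate $\varphi(r)=\eta f(\xi(r)+1)$. The Laplace transform of the mean reproduction measure is
\[
\rho(\lambda)=\int_0^\infty e^{-\lambda r}\,\bbE\varphi(r)\,dr=\bbE\sum_{l\ge1}\prod_{k=1}^l\frac{\eta f(k)}{\lambda+\eta f(k)}.
\]
We may assume that $\beta\ge0$. The $l$th product is at most $(1+\lambda/(C\eta l^\beta))^{-l}$, so that the series is at most $C(1+(\eta/\lambda)^{1/(1-\beta)})$. Hence $\rho$ is finite and continuous on $(0,\infty)$ and decreases from infinity to zero. Let $\lambda^*$ solve $\rho(\lambda^*)=1$.

Theorem~6.3 of \citet{Ner81} applies to a non-lattice process and two c\`adl\`ag characteristics $\varphi_1,\varphi_2$, if for some $\lambda<\lambda^*$ both $\rho(\lambda)$ and $\bbE\sup_re^{-\lambda r}\varphi_l(r)$, for $l=1,2$, are finite. It states that the ratio of the population totals of the two characteristics converges, almost surely on survival, to the ratio of the integrals $\int_0^\infty e^{-\lambda^*r}\,\bbE\varphi_l(r)\,dr$. Take $\varphi_1=\varphi$ and $\varphi_2=1$. As $\varphi$ is non-decreasing,
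\[
\bbE\sup_re^{-\lambda r}\varphi(r)\le\lambda\,\bbE\int_0^\infty e^{-\lambda r}\varphi(r)\,dr=\lambda\rho(\lambda)<\infty.
\]
We conclude that $S_t/t\to\lambda^*$ almost surely. In order of birth the fitnesses are i.i.d., so by Fubini's theorem this convergence holds conditionally on almost every fitness sequence. Thus (R3) holds with $\bar S_t=\lambda^*t$.
\end{proof}

\end{document}
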